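\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The classification of smooth toric degenerations of Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\maketitle

\begin{abstract}
We determine all smooth complete toric $3$-folds which are deformed to Fano
$3$-folds, assuming neither projectivity nor any positivity of the
anti-canonical divisor. They are characterized by their cubic intersection
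form and canonical class. Exactly $31$ of the $105$ families of Fano $3$-folds
have such a degeneration.
\end{abstract}

\section{Introduction}

A smooth projective variety $X$ is {\em Fano} if $-K_X$ is ample, and
{\em weak Fano} if $-K_X$ is nef and big. We say that a compact complex
manifold is {\em deformed to a Fano variety} if it is the central fiber of a
proper holomorphic submersion onto a disc whose other fibers are Fano.
Following Minagawa \cite{Mi}, a weak Fano variety which has this property and
is not Fano is called {\em weakened Fano}. Sato \cite{Sa1} proved that there
are $15$ toric weakened Fano $3$-folds. His proof rests on Minagawa's
description of crepant contractions, so it needs $-K_X$ to be nef. But a
degeneration of Fano varieties need not have this property, as the Hirzebruch
surfaces already show.

In this paper we remove the weak Fano hypothesis. For an arbitrary smooth
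complete toric $3$-fold $X$ we prove that the following are equivalent (see
Theorem \ref{class}): $(1)$ $X$ is deformed to a Fano $3$-fold; $(2)$ $X$ has
the same Picard group, cubic form and canonical class as a Fano $3$-fold with
$b_3=0$; $(3)$ $X$ appears in Table 1. The table contains infinitely many
varieties. Sato's $15$ are those on which $-K_X$ is nef and not ample. Exactly
$31$ families of Fano $3$-folds arise, and nine of them have no smooth toric
weak Fano degeneration.

Deformations of $\PP^2$-bundles over $\PP^1$ were studied by Nakamura
\cite{Na}. Sato \cite{Sa2} constructed deformations of toric fibrations over
$\PP^1$ by regluing, and Lemma \ref{twist} is a form of that construction.
In \cite{Sa3} he extended \cite{Sa1} to a class of toric weak Fano $4$-folds.
Galkin \cite{Ga} classified the degenerations of Fano $3$-folds to nodal toric
{\em Fano} $3$-folds. Our obstructions come from toric topology: we use classes
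of square zero, as in Higashitani-Kurimoto-Masuda \cite{HKM}, and at one point
the Betti numbers of face rings, as in Choi-Panov-Suh \cite{CPS}. We rely on
the Mori-Mukai classification \cite{MM}, but not on \cite{Mi} or \cite{Sa1}.

Section \ref{prep} introduces the numerical invariants and the toric varieties
that we need. Section \ref{constr} gives the table and constructs the
deformations. In Section \ref{main} we show that the table is complete.

\section{Intersection forms and toric bundles}\label{prep}

The ground field is $\CC$. Toric varieties are smooth and complete, and we
identify a ray of a fan with its primitive generator; see Oda \cite{Od} for
toric geometry. We write $\rho$ for the Picard number, $F_n$ for the Hirzebruch
surface, $f$ for its fiber class, and $S_d$ for a del Pezzo surface of degree
$d$. Projective bundles parametrize quotients. The {\em degree} of a $3$-fold
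is $(-K)^3$. Families of Fano $3$-folds are numbered as in \cite{MM}, with 4-13
the family in the erratum.

\begin{Def}
An {\em equivalence} between smooth complete $3$-folds $X$ and $Y$ is an
isomorphism $\Pic X\to\Pic Y$ which preserves triple intersection numbers and
sends $K_X$ to $K_Y$. The {\em rank} of $D\in\Pic X$ is the rank of the
quadratic form $Q_D(A)=D\cdot A^2$. A {\em null class} is a primitive class $G$
such that $G^2$ is numerically trivial. Its {\em weight} is $|K_X^2\cdot G|$.
We list null classes up to sign.
\end{Def}

Two fibers of a smooth proper family over a connected base are equivalent if
$\Pic=H^2(\,\cdot\,,\ZZ)$ for both. This applies to toric and to Fano
$3$-folds.

\begin{Lem}\label{rank}
\begin{enumerate}
\item If a ray $v$ of a toric $3$-fold $X$ has $k$ neighbors, then its divisor
$D_v$ has rank $k-2$, and $D_v\cdot A\cdot A'=1$ for some $A,A'\in\Pic X$.
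\item A $3$-fold with $\rho\geq3$ and a null class of rank $\rho-1$ has no
class of rank one.
\end{enumerate}
\end{Lem}

\begin{proof}
The first assertion holds because $\Pic X\to\Pic D_v$ is surjective. Let $G$ be
null of rank $\rho-1$, and let $D$ have rank one. Since $Q_D(G)=0$, the class
$G$ is in the kernel of $Q_D$. Hence $D$ is in the kernel of $Q_G$, which is
$\ZZ G$. So $D$ has rank $\rho-1$, a contradiction.
\end{proof}

Let $Y\to Y'$ be the blow-up of a smooth rational curve whose normal bundle has
degree $\nu$, and let $E$ be the exceptional divisor. Then
\begin{equation}\label{blow}
\begin{gathered}
E^3=-\nu,\qquad K_Y\cdot E^2=2,\qquad K_Y^2\cdot E=\nu+4,\\
(-K_Y)^3=(-K_{Y'})^3-2\nu-6.
\end{gathered}
\end{equation}
We shall use three constructions.

\medskip
(A) For a rational surface $S$ and $L\in\Pic S$, put
$P(S,L)=\PP_S(\OO\oplus\OO(L))$. Its degree is $6K_S^2+2L^2$. Define $\xi$ by
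$-K=2\xi-K_S$. The Picard group consists of the classes $D=t\xi+x$ with
$t\in\ZZ$ and $x+tL/2\in\Pic S$, and
\begin{equation}\label{form}
Q_D(s\xi+y)=t\,y^2+2s\,(x\cdot y)+\tfrac14L^2\,ts^2 .
\end{equation}
Hence the null classes are the primitive isotropic classes of $S$, together
with one more class if $L^2=0$. That class is $\xi$ if $L\in2\Pic S$, and
$2\xi$ otherwise. If $\rho(S)\geq3$, there are infinitely many null classes.

\medskip
(B) Let $S$ be a toric surface with fan in $\ZZ^2\times\{0\}$, and let
$w\in\ZZ^2$. Joining this fan with $p=(0,0,1)$ and with $q=(w,-1)$, we obtain
an $S$-bundle $B(S,w)$ over $\PP^1$. Its fiber class $F$ is null of rank
$\rho-1$, and $K^2\cdot F=K_S^2=11-\rho$. We have
$\Pic S=\Pic B(S,w)/\ZZ F$. A cone $\langle r_1,r_2\rangle$ of $S$ gives an
invariant section. If $w=a_1r_1+a_2r_2$, its normal bundle is
$\OO(-a_1)\oplus\OO(-a_2)$.

\medskip
(C) Suppose that $\pm(0,1)$ are rays of $S$, and let $a,m\in\ZZ$. In the fan of
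$B(S,(0,a))$, apply the shear
\[
u=(x,y,z)\longmapsto u+mx\,(p-q)
\]
to the cones in the half-space $x\geq0$, and keep the other cones. We denote
the resulting toric $3$-fold by $T_m(S,a)$. Thus $T_0(S,a)=B(S,(0,a))$.
Replacing the coordinate $x$ by $-x$ in this construction changes the fan only
by a linear automorphism.

\begin{Lem}\label{susp}
Let $X$ be a toric $3$-fold whose fan is combinatorially the suspension of a
cycle, with poles $p,q$. Then one of the following holds.
\begin{enumerate}
\item[{\rm(A)}] $p+q=0$ and $X\cong P(S,L)$.
\item[{\rm(B)}] $X\cong B(S,w)$.
\item[{\rm(C)}] $X\cong T_m(S,a)$ with $a\neq0$.
\item[{\rm(D)}] $X$ has a null class $G$ of weight $8$ and a null class
$G'\neq\pm G$ with $G'-G\in2\Pic X$.
\end{enumerate}
If the cycle has length four, then $X\cong P(F_n,L)$ for some $n$ and $L$.
\end{Lem}

\begin{proof}
If $p+q=0$, we are in case (A). Assume $p+q\neq0$, and let $v_1,v_2,\dots$ be
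the cycle. Each $D_{v_i}$ is a Hirzebruch surface, so $p+q\in\ZZ v_i$ or
$v_{i-1}+v_{i+1}\in\ZZ v_i$. If the first alternative holds for at most one
$i$, then the cycle lies in a plane and we are in case (B).

Otherwise the first alternative holds for exactly two rays $\pm v$, and each of
the two arcs from $v$ to $-v$ lies in a half-plane. By smoothness we may choose
coordinates in which $v=(0,1,0)$, $p=(0,0,1)$, $q=(0,a,-1)$, and the
half-planes are $\{z=0,\ x\leq0\}$ and $\{z=nx,\ x\geq0\}$ with $n\in\ZZ$. If
$n=2m$, we are in case (C). Let $n$ be odd. The projection along $v$ is a
morphism $X\to F_{|n|}$ with section $D_v$. Let $\sigma$ be the negative
section of $F_{|n|}$. The pull-backs of $f$ and $2\sigma+|n|f$ are null classes
congruent modulo $2$. The first is the class of a fiber with rays $\pm v,p,q$,
so its weight is $8$. This is case (D).

A cycle of length four contains two opposite rays in cases (B), (C) and (D),
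and we can take these as the poles.
\end{proof}

\section{Smooth toric degenerations}\label{constr}

We fix the following toric surfaces by listing their rays. The surface $W$ is
$W^1_4$ in \cite{Sa1}.
\begin{align*}
U_j&:\ (1,0),\ (1,1),\ (0,1),\ (-1,-2j),\ (0,-1)\qquad(j\in\ZZ;\ \ U_0=S_7),\\
S_6&:\ \pm(1,0),\ \pm(0,1),\ \pm(1,1),\\
W&:\ \pm(1,0),\ \pm(0,1),\ (1,\pm1).
\end{align*}
Put $V_j(\alpha,\beta)=B(U_j,(-\alpha,-\beta))$. Contracting the divisor $E$ of
the ray $(1,1,0)$ and projecting along $(0,1,0)$ gives the following
description. Let $C\subset F_{|\alpha|}$ be an invariant section with
$C^2=\alpha$, and put
\begin{equation}\label{Lj}
L=2jC+(\beta-2j\alpha)f,\qquad\mbox{so that}\quad L\cdot C=\beta,\quad
L^2=4j(\beta-j\alpha).
\end{equation}
Then $V_j(\alpha,\beta)$ is the blow-up of $P(F_{|\alpha|},L)$ along the copy
of $C$ in the section with normal bundle $L$. By \eqref{blow},
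\begin{equation}\label{degV}
E^3=-(\alpha+\beta),\qquad(-K)^3=42-2(\alpha+\beta)+8j(\beta-j\alpha).
\end{equation}

\begin{table}[ht]
\centering
Table 1: Smooth toric degenerations of Fano $3$-folds

\medskip
\small
\begin{tabular}{|c|p{7.6cm}|p{4.2cm}|}
\hline
 & $X$ & Fano family, respectively\\ \hline
(1) & the $18$ toric Fano $3$-folds & that of $X$\\ \hline
(2) & $\PP_{\PP^1}(\OO\oplus\OO(a)\oplus\OO(b))$, $a+b\equiv0,1 \pmod 3$
    & 2-34, 2-33\\ \hline
(3) & the blow-up of $\PP_{\PP^1}(\OO\oplus\OO(a)\oplus\OO(b))$ at a fixed
      point, $a+b\equiv1\pmod 3$ & 3-26\\ \hline
(4) & $P(S,2A)$, $S$ toric, $1\leq K_S^2\leq8$, $A^2=0$
    & $\PP^1\times S_d$, $d=K_S^2$\\ \hline
(5) & $P(F_n,L)$, $n$ even, $L^2=0$, $L\notin2\Pic F_n$ & 3-28\\ \hline
(6) & $P(F_n,L)$, $L^2=2,\,1,\,-2,\,-3,\,-6$
    & 3-31, 3-30, 3-25, 3-24, 3-17\\ \hline
(7) & $V_0(\alpha,\beta)$ and $V_{\beta/\alpha}(\alpha,\beta)$, where
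      $(\alpha,\beta)$ is $(-1,-1)$, $(1,2)$, $(2,2)$, $(1,4)$, $(2,4)$, $(2,6)$
    & 4-12, 4-7, 4-6, 4-5, 4-3, 4-13\\ \hline
(8) & $T_m(S_7,a)$, $m\in\ZZ$, $a=1,\,-1,\,-2$ & 4-11, 4-9, 4-8\\ \hline
(9) & $T_m(S_6,1)$ and $T_m(W,1)$, $m\in\ZZ$ & 5-2\\ \hline
\end{tabular}
\end{table}

Some varieties occur more than once in Table 1. In row (4) with $S=F_n$, the
surface $S_8$ is $F_0$ or $F_1$ according to the parity of $n$.

The next lemma allows us to deform in several steps. We use it without further
mention.

\begin{Lem}
Let $\mathcal X\to T$ be a smooth projective family of rational $3$-folds over
an irreducible variety. If the general fiber is deformed to Fano $3$-folds in a
given family, then so is every fiber.
\end{Lem}

\begin{proof}
Locally on $T$, embed the fibers by the complete linear systems of a relatively
very ample line bundle without higher cohomology on the fibers. This maps $T$
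to a Hilbert scheme, in which the members of the given Fano family form a
Zariski open set $U$. If $\mathcal X_t$ is deformed to such members, then the
line bundle extends to the deformation because $H^2(\OO_{\mathcal X_t})=0$, and
its sections extend too. So $[\mathcal X_t]\in\overline U$. Hence $T$ maps into
$\overline U$. Through any point of $\overline U$ there is a curve meeting $U$,
and its normalization carries the required deformation.
\end{proof}

\begin{Lem}\label{twist}
$T_m(S,a)$ is a fiber of a smooth projective family over $\CC$ with general
fiber $B(S,(0,a))$.
\end{Lem}

\begin{proof}
Write $X=B(S,(0,a))$ as $(S\times(\CC^2\setminus0))/\CC^*$. The group $SL_2$
acts on $X$ through $\CC^2$, and its diagonal torus acts by the one-parameter
subgroup $p-q$. The morphism $X\to\PP^1$ defined by the coordinate $x$ is
$SL_2$-invariant. For a principal $SL_2$-bundle $\mathcal P$ on this $\PP^1$,
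form $(\mathcal P\times_{\PP^1}X)/SL_2$. It is smooth, and it is projective
because $X$ has a linearized ample line bundle. The same holds in families.
For the bundle $\OO(m)\oplus\OO(-m)$, the gluing map is the monomial map given
by the shear in (C), so we obtain $T_m(S,a)$. Now deform this bundle to the
trivial one.
\end{proof}

\begin{Lem}\label{ext}
Let $0\to\OO\to\EE\to\OO(L)\to0$ be exact on a rational surface $S$. Then there
is a family of $\PP^1$-bundles over $S$ with special fiber $P(S,L)$ and general
fiber $\PP(\EE)$, carrying a family of sections with normal bundle $L$. If
$D_1,D_2$ are effective divisors with disjoint supports, this applies with
$L=D_1+D_2$ and $\PP(\EE)=P(S,D_1-D_2)$.
\end{Lem}

\begin{proof}
Multiply the extension class by a parameter. For the last assertion use the
Koszul sequence $0\to\OO\to\OO(D_1)\oplus\OO(D_2)\to\OO(D_1+D_2)\to0$.
\end{proof}

Let $R_1,R_2$ be Hirzebruch surfaces with sections $C_1,C_2$ such that
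$C_1^2=\alpha$ and $C_2^2=\beta$. We say that the blow-up of
$R_1\times_{\PP^1}R_2$ along the section $(C_1,C_2)$ is {\em of type
$(\alpha,\beta)$}. The pair $(R_1,C_1)$ is given by an extension of
$\OO(\alpha)$ by $\OO$, and similarly for $(R_2,C_2)$. So all $3$-folds of type
$(\alpha,\beta)$ are fibers of one family over a vector space, and
$V_0(\alpha,\beta)$ is one of them. If $\alpha,\beta\geq-1$, then
$R_i\in\{F_0,F_1\}$ for the general member. Put
\[
\II=\{(-1,-1),(0,-1),(0,1),(0,2),(1,2),(2,2),(1,4),(2,4),(2,6)\}.
\]

\begin{Lem}\label{nine}
For $(\alpha,\beta)\in\II$, the general $3$-fold $Y$ of type $(\alpha,\beta)$
is Fano. Its family is {\rm 4-12, 4-11, 4-9, 4-8, 4-7, 4-6, 4-5, 4-3, 4-13},
respectively.
\end{Lem}

\begin{proof}
The toric variety $V_0(-1,-1)$ is Fano, because its fiber is $S_7$ and $p+q$ is
a ray. In the other cases, after exchanging $\alpha$ and $\beta$ if necessary,
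we have $-1\leq\alpha\leq2$ and $\beta=2b$ with $0\leq b\leq\alpha+1$. Then $Y$
is the blow-up of $R_1\times\PP^1$ along the graph of a map $C_1\to\PP^1$ of
degree $b$. Let $D$ be the strict transform of $C_1\times\PP^1$. The class
$-K_Y-D$ is the pull-back of $(-K_{R_1}-C_1)\boxtimes\OO(2)$, which is ample
for each of the four values of $\alpha$. Moreover $-K_Y|_D$ has bidegree
$(\alpha+2-b,1)$, and $-K_Y$ has degree one on the exceptional fibers. So
$-K_Y$ is big and positive on all curves. It is ample by the base point free
theorem.

The degree is $42-2(\alpha+\beta)$. By \cite{MM} this determines the family,
except in degree $32$. In that case $Y$ is a blow-up of $\PP^2\times\PP^1$
along two disjoint curves, as in the description of 4-5.
\end{proof}

\begin{Prop}\label{exist}
Every variety in Table $1$ is deformed to Fano $3$-folds in the stated family.
\end{Prop}

\begin{proof}
{\em Rows $(2)$ and $(3)$.} Deform the vector bundle to a balanced one, and
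move the point to a general point.

\smallskip
{\em Row $(4)$.} The surface $S$ is an iterated blow-up of a Hirzebruch
surface. Deform the Hirzebruch surface and move the centers to general
position. Line bundles extend to this family. So it is enough to treat
$P(S,2A)$ for an arbitrary del Pezzo surface $S$ and $A\neq0$ with $A^2=0$. By
the Hodge index theorem we may assume $-K_S\cdot A>0$, and we use induction on
this number. If $A$ is nef, it is pulled back from $\PP^1$, so
$\OO(A)\oplus\OO(-A)$ is deformed to the trivial bundle.

Suppose that $A$ is not nef. It is effective by Riemann-Roch, so
$A\cdot e=-k<0$ for some $(-1)$-curve $e$. Then $A'=A-ke$ is effective,
$A'\cdot e=0$ and $A'^2=k^2$. Contract $e$ to a point of a del Pezzo surface
$S'$ of degree at least two. This point lies on no $(-1)$-curve. Every
effective class on $S'$ is a sum of $(-1)$-curves and a nef class, and nef
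classes on $S'$ are base point free. Hence some member of $|2A'|$ is disjoint
from $e$. By Lemma \ref{ext}, $P(S,2A)$ is deformed to $P(S,2A'')$, where
$A''=A'-ke$. We have $A''^2=0$ and $A''\cdot A'>0$. So the Hodge index theorem
gives
\[
0<-K_S\cdot A''=-K_S\cdot A-2k,
\]
and the induction hypothesis applies.

\smallskip
{\em Rows $(5)$ and $(6)$.} Deforming the base, we may assume $n\leq1$. On
$F_1$ let $H$ be the pull-back of a line and $e$ the $(-1)$-curve. Up to sign
and the symmetry of $F_0$, the class $L$ is one of
\[
(2k+1,0),\ (1,1),\ (1,-1),\ (3,-1)\ \mbox{ on }F_0,\qquad
H,\ H-2e,\ H+2e\ \mbox{ on }F_1.
\]
The first gives $\PP^1\times F_{|2k+1|}$, which is deformed to
$\PP^1\times F_1$. The classes $(1,\pm1)$ and $H$ give toric Fano $3$-folds.

For $(3,-1)$, let $\EE$ be the cokernel of
\[
(s_0t_0,\ s_0t_1+s_1t_0,\ s_1t_1):\OO(-1,-1)\to\OO^3 .
\]
Then $\PP(\EE)$ is a smooth divisor of tridegree $(1,1,1)$ in
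$\PP^1\times\PP^1\times\PP^2$, so it is in 3-17. The map
$(s_1^2,-s_0s_1,s_0^2)$ induces a surjection $\EE\to\OO(2,0)$ with kernel
$\OO(-1,1)$, and Lemma \ref{ext} applies after a twist.

For $H-2e$, let $\EE$ be the pull-back of $T_{\PP^2}(-1)$ to $F_1$, so that
$\PP(\EE)$ is in 3-24. The section of $T_{\PP^2}(-1)$ vanishing at the image of
$e$ gives $0\to\OO(e)\to\EE\to\OO(H-e)\to0$, and Lemma \ref{ext} applies again.
The last assertion of that lemma deforms $P(F_1,H+2e)$ to $P(F_1,H-2e)$.

\smallskip
{\em Rows $(7)$ and $(8)$.} By Lemmas \ref{twist} and \ref{nine}, it remains to
deform $V_j(\alpha,\beta)$, where $j=\beta/\alpha>0$, to a $3$-fold of type
$(\alpha,\beta)$. Here $L=j(2C-\alpha f)$ by \eqref{Lj}.

If $\alpha=2$, deform $(F_2,C)$ to $F_0$ with a smooth curve $C$ of bidegree
$(1,1)$. Then $L=2j(C-f)$ is pulled back by the second ruling, of which $C$ is
also a section. So the blow-up is of type $(2,\beta)$ with respect to that
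ruling.

If $\alpha=\pm1$, then $L=jH+je$. Lemma \ref{ext} deforms $P(F_1,L)$ to
$P(F_1,jf)=F_1\times_{\PP^1}F_j$, together with its section of normal bundle
$L$. Blow up the family along the copies of $C$ in these sections. Since
$L\cdot C=\beta$, the general fiber is of type $(\alpha,\beta)$.

\smallskip
{\em Row $(9)$.} By Lemma \ref{twist} we may assume $m=0$. The variety
$B(S_6,(0,1))$ is the toric Fano $3$-fold with $\rho=5$ which is not a product,
namely 5-2. Let $\CC^*$ act through $(0,1)$ on the surface with rays
$\pm(1,0)$, $\pm(0,1)$, $(1,-1)$. It fixes the curve $D_{(0,1)}$ pointwise.
Blow up a moving point of this curve and form the associated surface bundles
over $\PP^1$. This is a family over $D_{(0,1)}$ whose fibers over the two torus
fixed points are $B(W,(0,1))$ and $B(S_6,(0,1))$. Its general fiber is
therefore in 5-2.
\end{proof}

\section{Classification}\label{main}

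Let $X$ be a toric $3$-fold which is equivalent to a Fano $3$-fold $Y$ with
$b_3(Y)=0$. We identify $\Pic X$ with $\Pic Y$, and show that $X$ is in
Table 1. We use the following parts of the classification of Fano $3$-folds.

\begin{Thm}[Mori-Mukai \cite{MM}, Szurek-Wi\'sniewski \cite{SW}]\label{mm}
\leavevmode
\begin{enumerate}
\item The families with $\rho=2$ and degree at least $54$ are {\rm 2-33} to
{\rm 2-36}, of degrees $54,54,56,62$. Those with $\rho=3$ and degree at least
$46$ are {\rm 3-26} to {\rm 3-31}, of degrees $46,48,48,50,50,52$. All of them
are toric.
\item A Fano $3$-fold with $\rho=3$ and degree less than $48$ which is a
$\PP^1$-bundle over a surface is in {\rm 3-17, 3-24} or {\rm 3-25}. The degrees
are $36,42,44$.
\item A Fano $3$-fold with $\rho\geq4$ and $b_3=0$ is a product
$\PP^1\times S_d$, or is in one of the nine families of Lemma
{\rm\ref{nine}}, or is in {\rm 4-4, 5-1} or {\rm 5-2}.
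\end{enumerate}
\end{Thm}

There are five cases.

\bigskip
(I) $\rho\leq2$.
\bigskip

The variety $X$ is $\PP^3$, or $P(\PP^2,\OO(k))$, or
$\PP_{\PP^1}(\OO\oplus\OO(a)\oplus\OO(b))$ (see \cite[Theorem 1.34]{Od}). The
second has degree $54+2k^2$, so $|k|\leq2$ and $X$ is Fano.

The third has degree $54$, so $Y$ is in 2-33 or 2-34. Its only null class is
the fiber class $F$, whose sign is fixed by $K^2\cdot F>0$. The tautological
class $\eta$ is determined modulo $F$ by $-K\cdot\eta\cdot F=3$, and
$(\eta+cF)^3=a+b+3c$. So $a+b$ modulo $3$ is invariant under equivalence, and
$X$ is in row (2).

\bigskip
(II) $\rho=3$ and $X$ is not of the form $P(F_n,L)$.
\bigskip

By \cite[Theorem 1.34]{Od} (see also \cite{Ba}), $X$ is an equivariant blow-up
of a toric $3$-fold with $\rho=2$. The center is a point or a line in an
invariant plane, since the other invariant curves give the suspension of a
cycle of length four. If we blow up a line in a fiber of a $\PP^2$-bundle over
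$\PP^1$, then the strict transform of the fiber contracts to a point of another
such bundle. So three possibilities remain.

If $X$ is the blow-up of $P(\PP^2,\OO(k))$ along a line in the section with
normal bundle $\OO(k)$, then its degree is $46+2k(k-1)$. Hence $-1\leq k\leq2$,
and $X$ is the Fano $3$-fold 3-26 or 3-29.

If $X$ is the blow-up of $P(\PP^2,\OO(k))$ at a point, with $k\geq1$, then its
degree is $46+2k^2$. Hence $k=1$, and $Y$ is $(\PP^1)^3$ or $\PP^1\times F_1$.
The exceptional divisor has rank one, which contradicts Lemma \ref{rank}.

If $X$ is the blow-up of a $\PP^2$-bundle over $\PP^1$ at a point, then its
degree is $46$. So $Y$ is in 3-26, and is such a blow-up with $a+b=1$. On both
varieties $F$ is the only null class. The exceptional divisor $E$ is the only
class in the kernel of $Q_F$ with $E^3=1$ and $K^2\cdot E=4$. The Picard group
of the bundle is $\{A\mid A\cdot E^2=0\}$, and its canonical class is $K-2E$.
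So the two bundles are equivalent, and $X$ is in row (3) by (I).

\bigskip
(III) $X=P(F_n,L)$.
\bigskip

The degree is $48+2L^2$. If $L^2>0$, then $L^2\leq2$ and $X$ is in row (6). If
$L^2=0$, then $Y$ is $(\PP^1)^3$ or $\PP^1\times F_1$, and its null classes
generate a subgroup of index $1$ or $2$, respectively. If $n$ were odd and
$L\notin2\Pic F_n$, this index would be $4$. So $X$ is in row (4) or (5). If
$L^2<0$, then $X$ is in row (6) by Theorem \ref{mm} and the following lemma.

\begin{Lem}\label{ruled}
If $L^2<0$, then $Y$ is a $\PP^1$-bundle over a surface.
\end{Lem}

\begin{proof}
Put $\Lambda=\Pic F_n\subset\Pic Y$. The null class $f$ has rank two, so no
class has rank one. In particular no extremal contraction of $Y$ maps a divisor
to a point. By Mori \cite{Mo}, each extremal contraction is a conic bundle or
the blow-up of a smooth curve in a smooth $3$-fold. Such a curve is rational,
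since $b_3(Y)=0$.

Suppose that there is an extremal conic bundle. The cubic form is
$t(3x^2+L^2t^2/4)$, and its quadratic factor is irreducible. So
$\Lambda\otimes\QQ$ is the only plane on which it vanishes, and this plane is
spanned by the classes from the base. Since $-K$ has degree two on a fiber,
$t\xi+x$ has degree $t$ on a fiber. Thus some class has degree one. A singular
fiber would be numerically twice a curve, so there is none and we are done.

Suppose now that all extremal contractions are blow-ups, and let $E=t\xi+x$ be
an exceptional divisor. Put $\kappa=-K_{F_n}\cdot x\in\frac12\ZZ$. If $t=0$,
then \eqref{blow} gives $x^2=-1$ and $\kappa=1$, which determine $x$. A class
contains at most one exceptional divisor, and the curves on a ruled surface
span a plane, which contains at most two extremal rays. As $Y$ has at least
three extremal rays, we may choose $E$ with $t\neq0$.

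The rank of $E$ is at most two, so $x^2=t^2L^2/4$ by \eqref{form}. Hence
$E^3=t^3L^2$, and \eqref{blow} becomes
\[
t(tL^2+2\kappa)=-2,\qquad tL^2+4\kappa+8t=K^2\cdot E=4-t^3L^2 .
\]
So $t$ divides $2$, and $t\neq-2$ because $K^2\cdot E>0$. Eliminating $\kappa$
gives $(t^3-t)L^2+8t-4/t=4$. This fails for $t=-1$ and for $t=2$. Therefore
$t=1$ and $E^3=L^2$.

Let $Y\to Y'$ contract $E$ to the curve $\Gamma$. By \eqref{blow}, $Y'$ has
degree $54$, and $-K_{Y'}\cdot\Gamma=2-L^2>0$. Since $Y$ is Fano, $-K_{Y'}$ is
positive on all other curves too. So $Y'$ is Fano, and it is a $\PP^2$-bundle
over $\PP^1$ by Theorem \ref{mm}.

By \eqref{form}, restriction $\Lambda\to\Pic E$ is an isometry of unimodular
lattices of rank two, hence is bijective. Let $G\in\Lambda$ restrict to a fiber
of $E\to\Gamma$. Then $G$ is the pull-back of a null class of $Y'$ which has
degree one on $\Gamma$. By (I) this is the fiber class. So $\Gamma$ is a
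section of $Y'\to\PP^1$, and projection from $\Gamma$ makes $Y$ a
$\PP^1$-bundle.
\end{proof}

\bigskip
(IV) $\rho\geq4$ and $Y=\PP^1\times S_d$.
\bigskip

Apply \eqref{form} to $Y=P(S_d,0)$. A nonzero class $t\xi+x$ has rank two if
$t=0$, and rank at least $\rho-1$ otherwise. Let $k_v$ be the number of
neighbors of a ray $v$ of $X$. By Lemma \ref{rank}, $k_v=4$ if $t(D_v)=0$, and
$k_v\geq\rho+1$ otherwise. There are $\rho+3$ rays, so Euler's formula gives
\[
\sum_v(k_v-4)=2(\rho-3).
\]
Hence $t(D_v)\neq0$ for at most two rays. The nonzero linear form $t$ gives a
nontrivial relation $\sum t(D_v)v=0$. So there are exactly two such rays $p,q$,
they satisfy $p+q=0$, and each is adjacent to all the remaining rays. Thus
$X=P(S,L)$, and $t$ is the degree on its fibers. There is a null class with
$t=1$, so $L^2=0$ and $L\in2\Pic S$. As $K_S^2=11-\rho=d$, the variety $X$ is
in row (4).

\bigskip
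(V) $\rho\geq4$ and $Y$ is not a product.
\bigskip

We first compute the null classes for the families in Theorem \ref{mm} (3).

\smallskip
{\em The varieties $V_0(\alpha,\beta)$.} Let $h_1,h_2,E$ be the divisors of the
rays $(-1,0)$, $(0,-1)$, $(1,1)$ of $S_7$. The relations in the cohomology ring
are
\begin{gather*}
F^2=h_1E=h_2E=0,\qquad h_1^2=-\alpha h_1F,\qquad h_2^2=-\beta h_2F,\\
E^2=(\alpha+\beta)EF-h_1h_2-\beta h_1F-\alpha h_2F,
\end{gather*}
and $h_1h_2,h_1F,h_2F,EF$ form a basis of $H^4$. So $xh_1+yh_2+zE+cF$ has
square zero if and only if
\begin{equation}\label{null}
\begin{gathered}
2xy=z^2,\qquad z\,(2c+(\alpha+\beta)z)=0,\\
2cx=\alpha x^2+\beta z^2,\qquad 2cy=\beta y^2+\alpha z^2 .
\end{gathered}
\end{equation}
The solutions with $z=0$ are the rational multiples of
\[
F,\qquad G_1=2h_1+\alpha F,\qquad G_2=2h_2+\beta F .
\]
If $z\neq0$, then $xy\neq0$ and $2c=3\alpha x=3\beta y=-(\alpha+\beta)z$, so
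$2(\alpha+\beta)^2=9\alpha\beta$. For $(\alpha,\beta)\in\II$ this means
$\beta=2\alpha$, and it gives the multiples of $G_3=2h_1+h_2-2E+3\alpha F$. The
values of $K^2$ on $F,h_1,h_2,E$ are $7$, $8-4\alpha$, $8-4\beta$,
$\alpha+\beta+4$. Hence
\[
K^2\cdot G_1=K^2\cdot G_3=16-\alpha,\qquad K^2\cdot G_2=16-\beta .
\]
Thus, for $(\alpha,\beta)\in\II$, the null classes of weight $7$ are $F$,
together with $G_1/2$ if $\alpha=2$ and $G_2/2$ if $\beta=2$. Weight $8$ occurs
only for the class $h_1$ when $\alpha=0$. In that case the other null classes
lie in $\ZZ h_2+\ZZ F$.

\smallskip
{\em The families {\rm 4-4} and {\rm 5-1}.} Blow up a smooth quadric along a
conic, and then blow up $k$ fibers of the exceptional divisor, where $k=2$ or
$3$, respectively. Let $H$ be the hyperplane class, $F$ the class of the pencil
of hyperplanes through the conic, and $E_1,\dots,E_k$ the last exceptional
divisors. Put $m_0=2$ and $m_1=\dots=m_k=-1$. For
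$D=y_0H-\sum_{i\geq1}y_iE_i+cF$ we have
\begin{equation}\label{quadric}
D^3=\sum_{i=0}^km_i(y_i^3+3cy_i^2),\qquad
K^2\cdot D=16y_0-3\sum_{i=1}^ky_i+(8-k)c .
\end{equation}
So $D^2=0$ if and only if $\sum m_iy_i^2=0$ and $y_i(y_i+2c)=0$ for all $i$.
The null classes are $F$, which has rank $\rho-1$, and $2(H-E_i-E_j)-F$ for
$i\neq j$. The weights are $6,14$ for 4-4, and $5,15$ for 5-1.

\smallskip
{\em The family {\rm 5-2}.} Blow up $\PP^3$ along disjoint lines
$\ell_1,\ell_2$, and then blow up two fibers of the exceptional divisor over
$\ell_1$, obtaining divisors $E_1,E_2$. Let $Z$ be the divisor over $\ell_2$,
and $F$ the class of the pencil of planes through $\ell_1$. For
$D=xH-z_1E_1-z_2E_2-rZ+cF$ we have
\begin{align*}
D^3&=x^3+3cx^2-\textstyle\sum_i(z_i^3+3cz_i^2)+2r^3-3r^2(x+c),\\
K^2\cdot D&=14x-3z_1-3z_2-6r+6c .
\end{align*}
The partial derivatives of the cubic vanish exactly when
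\[
x^2+2cx=r^2=x^2-z_1^2-z_2^2,\qquad z_i(z_i+2c)=0,\qquad r(r-x-c)=0 .
\]
So the null classes are $F$, $H-Z$ and $2(H-E_i)-F$, of weights $6$, $8$ and
$16$. In particular $F$ is the fiber class of $B(S_6,(0,1))$.

\begin{Lem}\label{shape}
In case {\rm(V)}, $X$ is of the form $B(S,w)$ or $T_m(S,a)$ with $a\neq0$.
Moreover $Y$ is not in {\rm 4-4} or {\rm 5-1}.
\end{Lem}

\begin{proof}
By Lemma \ref{rank}, every ray has at least four neighbors. There are three
triangulations of the sphere with seven or eight vertices and this property
(see the appendix of \cite{Od}). Two are the suspensions of the pentagon and
the hexagon. The third is the snub disphenoid. It consists of a cycle
$c_1c_2c_3c_4$ with an edge $a_1a_2$ on one side and an edge $b_1b_2$ on the
other. The vertices $a_1,a_2,b_1,b_2$ are joined to all vertices of the cycle
except $c_4,c_2,c_3,c_1$, respectively. We first exclude it. It has $\rho=5$,
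so $Y$ would be in 5-1 or 5-2.

Let $Y$ be in 5-2, so that $Y$ is toric. The cubic form of a toric $3$-fold
determines its rational cohomology ring, by Poincar\'e duality. This ring is
the quotient of the face ring by a regular sequence of linear forms, so it
determines the graded Betti numbers of the face ring (see
\cite[Proposition 3.8]{CPS}). By Hochster's formula, $\beta_{2,4}$ is the
number of chordless cycles of length four in each of our triangulations. This
number is $9$ for the suspension of the hexagon and $5$ for the snub
disphenoid, a contradiction.

Let $Y$ be in 5-1. By \eqref{quadric}, $Q_D=\Theta+2c'\lambda$ in variables
$y_i',c'$, where
\[
\Theta=\sum m_i(y_i+c)y_i'^2,\qquad\lambda=\sum m_iy_iy_i' .
\]
If $D$ has rank two, then $\lambda\neq0$ and $\lambda$ divides $\Theta$. If
$\Theta=0$, then $D$ is a multiple of $N=H-E_1-E_2-E_3-F$. Otherwise $\Theta$
involves at most two variables and $\lambda$ involves no others. This forces
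$c=0$, and also $m_iy_i+m_jy_j=0$ if two variables $y_i',y_j'$ occur. So $D$ is
a multiple of $H$, $E_i$, $H-2E_i$ or $E_i-E_j$. All triple products involving
$H$ or $H-2E_i$ are even. By Lemma \ref{rank}, a ray with four neighbors
therefore has class
\[
\pm N,\qquad\pm E_l,\qquad\mbox{or}\qquad
\pm N_l=\pm(E_i-E_j)\quad(\{i,j,l\}=\{1,2,3\}).
\]
Among these seven classes, the products which vanish numerically are exactly
$E_iE_j$ for $i\neq j$, $E_lN_l$ and $N_lN$. These pairs form a graph with no
loop and no cycle of length four. But $D_{a_i}D_{b_j}=0$ for all $i,j$. Also
$D_{a_1},D_{a_2}$ are linearly independent, because some maximal cone avoids
both rays, and so are $D_{b_1},D_{b_2}$. This gives a cycle of length four, a
contradiction.

Hence Lemma \ref{susp} applies. Case (A) is impossible since $Y$ has finitely
many null classes. Case (D) is impossible by the above lists. Finally, by Lemma
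\ref{twist}, $X$ has a null class of weight $11-\rho$ in both remaining cases.
This excludes 4-4 and 5-1.
\end{proof}

It remains to determine the pairs $(S,w)$. An isomorphism of pairs is a lattice
isomorphism respecting the fans and the vectors.

\begin{Lem}\label{fib}
Let $\alpha,\beta\in\ZZ$. Suppose that there is an equivalence between $B(S,w)$
and $V_0(\alpha,\beta)$ preserving the fiber classes. Then, possibly after
exchanging $\alpha$ and $\beta$, we have
$(S,w)\cong(U_j,(-\alpha,-\beta))$ with $j=0$ or $\beta=j\alpha$.
\end{Lem}

\begin{proof}
The surface $S$ is the blow-up of a Hirzebruch surface at a fixed point. So we
may take its rays to be $(1,0),(1,1),\pm(0,1),(-1,-k)$. The map
$(x,y)\mapsto(x,x-y)$ replaces $k$ by $1-k$, so we may assume $k=2j$. Thus
$B(S,w)=V_j(\alpha',\beta')$. Let $E'$ be its exceptional divisor.

The equivalence induces an isometry $\Pic U_j\to\Pic S_7$ preserving the
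canonical class. The restrictions of $E'$ and $E$ are classes $e$ with
$e^2=K\cdot e=-1$ and even orthogonal complement. There is only one such class
on $S_7$, so $E'=E+lF$ for some $l$. Now
\begin{equation}\label{lift}
2=K\cdot E'^2=K\cdot E^2-2l=2-2l,
\end{equation}
so $E'=E$. By \eqref{degV}, $\alpha'+\beta'=\alpha+\beta$ and
$j(\beta'-j\alpha')=0$.

Let $G$ be the pull-back of $2C-\alpha'f$ from $F_{|\alpha'|}$. Then $G^2=0$,
$G\cdot E\cdot F=0$ and $-K\cdot G\cdot F=4$. So $G$ is $G_1$ or $G_2$ by
\eqref{null}. Intersecting with $E^2$ gives $\alpha'=\alpha$ or
$\alpha'=\beta$.
\end{proof}

Let $\rho=4$, and suppose that $B(S,w)$ is equivalent to $Y$. We may take $Y$
general of type $(\alpha,\beta)\in\II$. The fiber class of $B(S,w)$ is null and
$K^2$ has value $7$ on it. Suppose that it is not $F$. After exchanging the
indices, we then have $\alpha=2$ and $\beta\in\{0,1,2,4,6\}$, and the class is
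$G_1/2$. This is the pull-back of the second ruling $C_1-f$ of $R_1=F_0$.

We claim that $Y$ is of type $(2,\beta)$ for this ruling too. If $\beta$ is
even, this is clear, since $Y$ is the blow-up of $(\PP^1)^3$ along a curve of
tridegree $(1,1,\beta/2)$. If $\beta=1$, then $Y$ is the blow-up of $P(F_0,f)$
along the copy of $C_1$ in the section with normal bundle $f$. The elementary
transformation along $C_1$ gives the same description with $C_1-f$ in place of
$f$. This proves the claim.

So Lemma \ref{fib} always applies. It shows that $B(S,w)$ is in row (7), or in
row (8) with $m=0$. If $X=T_m(S,a)$ with $a\neq0$, we apply this conclusion to
$B(S,(0,a))$, which is equivalent to $X$ by Lemma \ref{twist}. For the pairs in
row (7), $w$ is not parallel to two opposite rays. Hence $X$ is in row (8).

\medskip
Let $\rho=5$, and suppose that $B(S,w)$ is equivalent to $Y=B(S_6,(0,1))$. The
fiber classes correspond, because $F$ is the only null class of weight $6$.
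Contract a $(-1)$-curve $S\to S'$, and let $E'$ be the exceptional divisor of
$B(S,w)\to B(S',w)$. The class of this curve corresponds to a $(-1)$-curve of
$S_6$. As in \eqref{lift}, $E'$ equals the divisor swept out by that curve in
$Y$. On both sides, the Picard group of the contraction is
$\{A\mid A\cdot E'\cdot F=0\}$, and its canonical class is $K-E'$. So the
equivalence descends.

Choose coordinates on $S_6$ in which the contracted ray is $(-1,-1)$. Then
$Y=B(S_6,(-\alpha,-\beta))$, where $(\alpha,\beta)$ is a ray of $S_6$. The
contraction is $V_0(\alpha,\beta)$, and $E'^3=\alpha+\beta$. By Lemma \ref{fib}
and the symmetry of $S_7$, we may assume that $(S',w)=(U_j,(-\alpha,-\beta))$,
with $j$ and $(\alpha,\beta)$ as below and $\varepsilon=\pm1$. The cone
$\langle r_1,r_2\rangle$ subdivided in $S$ must satisfy
$a_1+a_2=E'^3=\alpha+\beta$, where $w=a_1r_1+a_2r_2$. We list $a_1+a_2$ for the
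five cones of $U_j$, counterclockwise from $\langle(1,0),(1,1)\rangle$.
\[
\begin{array}{c|c|c|c}
j&(\alpha,\beta)&a_1+a_2&\mbox{possible new rays}\\ \hline
0&\varepsilon(1,1)&\varepsilon(-1,-1,0,2,0)&(-1,-1)\\
0&\varepsilon(1,0)&\varepsilon(-1,0,1,1,-1)&(-1,1),\ (-1,-1)\\
1&\varepsilon(1,1)&\varepsilon(-1,-1,2,0,0)&(-1,-1)
\end{array}
\]
For $j=0$, the new ray $(-1,-1)$ gives $(S,w)\cong(S_6,(0,1))$. The other two
possibilities give $(W,\pm(0,1))\cong(W,(0,1))$, by the maps
$(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x-y,x)$, respectively. Using Lemma
\ref{twist} as before, we see that $X$ is in row (9).

\medskip
This finishes the five cases, and we arrive at the main result.

\begin{Thm}\label{class}
For a smooth complete toric $3$-fold $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is deformed to a Fano $3$-fold.
\item There are a Fano $3$-fold $Y$ with $b_3(Y)=0$ and an isomorphism
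$\Pic X\to\Pic Y$ preserving the cubic form and the canonical class.
\item $X$ is isomorphic to a variety in Table $1$.
\end{enumerate}
In this case $X$ is projective, and the Fano $3$-folds in $(1)$ and $(2)$ belong
to the family given in the table. Exactly $31$ families occur$:$ the $18$ toric
ones, the five families $\PP^1\times S_d$ with $1\leq d\leq5$, and
\[
\mbox{\rm 3-17,\quad 3-24,\quad 4-3,\quad 4-5,\quad 4-6,\quad 4-7,\quad
4-8,\quad 4-13.}
\]
\end{Thm}

\begin{proof}
Condition (1) implies (2) by Ehresmann's theorem, since $b_3(X)=0$. We have
just shown that (2) implies (3), and (3) implies (1) by Proposition
\ref{exist}. All varieties in the table are projective.

If $\rho=1$, then $Y$ has degree $64$ and is $\PP^3$. Otherwise Theorem
\ref{mm} and Lemmas \ref{ruled} and \ref{shape} show that $Y$ is in one of the
$31$ families. It remains to see that no two of these families are equivalent.
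Only four pairs have the same Picard number and degree. The pair 2-33, 2-34 was
distinguished in (I), and the pair 3-27, 3-28 in (III). The family 3-29 has a
class of rank one, while 3-30 has none. The family 5-2 has finitely many null
classes, while $\PP^1\times S_6$ has infinitely many.
\end{proof}

\begin{Rem}
We recover the theorem of \cite{Sa1} by selecting the members of Table 1 on
which $-K$ is nef and not ample.

There are none in rows (2) and (3). Indeed, for $0\leq a\leq b$ the bundle has
a section of anti-canonical degree $2-a-b$, so $a+b\leq1$. The blow-up of 2-33
at a point is Fano or has a curve of anti-canonical degree $-1$.

On $P(S,L)$, nefness means $|L\cdot C|\leq2+C^2$ for all invariant curves $C$
of $S$. In row (4), $A$ is then orthogonal to all negative curves, so $A=0$ or
$X=\PP^1\times F_2$. This gives the $11$ products in \cite{Sa1}. Rows (5) and
(6) give only $P(F_2,L)$ with $L^2=2$, which is $X^0_3$.

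For $m\neq0$ in rows (8) and (9), put $v=(0,1)$. Two invariant curves have
anti-canonical degrees with sum $4+D_v^2+D_{-v}^2-4|m|<0$, the squares being
taken on $S$. For $\alpha>0$ in row (7), an invariant section has
anti-canonical degree $2-\alpha-\beta<0$. The remaining varieties which are not
Fano are $T_0(S_7,-2)=X^0_4$, $V_1(-1,-1)=X^1_4$ and $T_0(W,1)=X^1_5$.

So the only non-toric families obtained from these $15$ varieties are 4-8 and
$\PP^1\times S_d$ with $d=3,4,5$.
\end{Rem}

\begin{Rem}
The numerical criterion fails in every dimension $d\geq5$. On $\PP^2$, the
bundles
\[
\OO(2)\oplus\OO^{d-2}\qquad\mbox{and}\qquad
\OO(1)^3\oplus\OO(-1)\oplus\OO^{d-5}
\]
have the same Chern classes. So their projectivizations have the same
cohomology ring and Chern classes. The first is Fano. The second is not Fano,
and it is rigid, because $H^1$ vanishes on $\PP^2$ for the tangent bundle and
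for all line bundles. We do not know whether the criterion holds in dimension
four.
\end{Rem}

\end{document}
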